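# Commonness of linear systems is undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** A system of linear equations is *c-common* if a random colouring asymptotically minimises its number of monochromatic solutions among all $c$-colourings of $\mathbb F_q^n$. We prove that common systems admit no effective classification: for every fixed finite field and every fixed $c\ge2$, no algorithm decides whether a given translation-invariant system is $c$-common. The same holds in cyclic groups of large prime order. Consequently, some common systems have no flag algebra certificate of any order. We also disprove the conjecture of Frederickson and Yepremyan that every translation-invariant binary system is Sidorenko.

## 1. Introduction

Let $L$ be a system of homogeneous linear equations over $\mathbb F_q$ in $|L|$ variables. We always assume that $L$ implies no equation $x_i=x_j$. It is *translation-invariant* if $(1,\dots,1)$ is a solution. For a function $f$ on a finite vector space, let $t_L(f)$ be the average of $\prod_i f(x_i)$ over all solutions. The *Rado multiplicity* of Rué and Spiegel [RS] is
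$$m_{q,c}(L)=\lim_{n\to\infty}\ \min_{\mathbb F_q^n=U_1\sqcup\dots\sqcup U_c}\ \sum_{i=1}^c t_L(1_{U_i}).$$
A random colouring gives $m_{q,c}(L)\le c^{1-|L|}$. The system is *$c$-common* if equality holds, and *common* if it is $2$-common. It is *Sidorenko* if $t_L(f)\ge(\mathbb Ef)^{|L|}$ for all $f\ge0$.

### Previous work

The classification of common systems was initiated by Saad and Wolf [SW]. For one equation it was completed by Fox, Pham and Zhao [FPZ], building on [CCS, SW]. Systems containing a four-term progression are uncommon [V], as are systems inducing a $2\times4$ system [KLM1]. Two equations are treated in [KLP, AL, DLZ]. In particular, Dong, Li and Zhao [DLZ] settle all but two $2\times5$ systems over large prime fields.

Lower bounds have come from Fourier analysis, entropy [KLM2] and flag algebras [RS]. Over $\mathbb F_2$, Frederickson and Yepremyan conjectured that every translation-invariant system is Sidorenko, and hence common [FY, Conjecture 1.15].

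Hatami and Norine [HN] proved that linear inequalities between graph densities are undecidable. There are analogues for densities in abelian groups [Li] and for power sums [ABDR, DS], and undecidability results for hypergraph Turán problems [LL]. In these results the input is a polynomial with coefficients of both signs, or a family of forbidden structures. Commonness offers neither freedom, since it compares the count of one pattern with its random value.

### Results

Throughout, a *zero* of an integer polynomial means a zero in nonnegative integers.

**Theorem 1.** *Fix a prime $p$. There is an algorithm that, given an integer $B\ge4$ and an integer polynomial $D$, outputs a translation-invariant system $L$ over $\mathbb F_p$ with the following properties, for every power $q$ of $p$.*

1. *If $D$ has no zero, then $t_L(1_U)\ge\alpha^{|L|}$ for every $U\subseteq\mathbb F_q^n$ of density $\alpha\ge1/B$, and $L$ is $c$-common for $2\le c\le B/2$.*
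2. *If $D$ has a zero, then $L$ is not $c$-common for any $c\ge2$.*

**Corollary 2.** *Fix a prime power $q$ and $c\ge2$. Then $c$-commonness over $\mathbb F_q$ is undecidable, indeed $\Pi_1^0$-complete, even for translation-invariant systems. Moreover:*

- *No computable function of $L$ bounds the least dimension in which some colouring beats the random one, when such a colouring exists.*
- *Every sound method of proving $c$-commonness with algorithmically checkable certificates fails on some $c$-common system. This includes the flag algebra certificates of [RS], of unbounded order.*

*Proof.* Pulling a function back along a linear surjection preserves $t_L$. So $L$ is not $c$-common exactly when some colouring of some $\mathbb F_q^n$ has $\sum_i t_L(1_{U_i})<c^{1-|L|}$. This condition is recursively enumerable. It is $\Sigma_1^0$-complete by Theorem 1 and the Davis–Putnam–Robinson–Matiyasevich theorem [M]. A computable dimension bound, or a complete certificate method, would decide it. ∎

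Call a rational system *$c$-common in cyclic groups* if every $c$-colouring of $\mathbb Z/p$ has $\sum_it_L(1_{U_i})\ge c^{1-|L|}-o(1)$ as the prime $p$ tends to infinity.

**Theorem 3.** *For every $c\ge2$, it is undecidable whether a translation-invariant rational system is $c$-common in cyclic groups.*

For $p=2$, Theorem 1(2) gives translation-invariant binary systems that are not even common, which refutes the conjecture in [FY]. Section 7 also gives a seven-variable counterexample to that conjecture.

### Outline

Taking systems on disjoint sets of variables multiplies their densities. So $\log t_L$ can be any nonnegative integer combination of terms $\log t_{L_i}$. To encode an arbitrary polynomial inequality, we must produce negative coefficients and remove the logarithms.

For the first task, we add a large multiple of a nonnegative expression that has positive coefficients but almost vanishes on a family of test functions. The required cancellation comes from self-dual codes.

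For the second, the structure of the test functions is visible only when a shared parameter lies in a subspace of tiny density $\delta$. The logarithms are then linear up to $O(\delta^2)$. For arbitrary functions, the quadratic loss in the logarithms is paid for by further systems, which contribute only $O(\delta^2)$ on the test functions. As in [G, SW], we use quadratic phases to hide structure from short linear equations.

## 2. Three lemmas

Until Section 6, $V$ is a finite $\mathbb F_p$-space with a dot product. This covers $\mathbb F_q^n$, since our systems have coefficients in $\mathbb F_p$. Write $e(t)=\exp(2\pi it/p)$ and $\widehat F(\xi)=\mathbb E_yF(y)e(-\xi\cdot y)$. Put $G^{[1]}=G$ and $G^{[-1]}=\overline G$.

Call $f:V\to[0,B]$ *admissible* if $\mathbb Ef=1$. In Sections 2–4, $C$ denotes a positive constant that may change from line to line. It is always computable from the given data and independent of $V$ and $f$.

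**Lemma 4.** *For every translation-invariant system $L$, one can compute $C$ such that $t_L(f)\ge1/C$ for all admissible $f$.*

*Proof.* The solutions of $L$ are the images of a fixed tuple of points of some $\mathbb F_p^d$ under affine maps $\mathbb F_p^d\to V$. By Furstenberg and Katznelson [FK2], there is $n_0$ such that every subset of $\mathbb F_p^{n_0}$ of density at least $1/(4B)$ contains a $d$-dimensional affine subspace. Exhaustive search finds such an $n_0$.

The set $\{f\ge1/2\}$ has density at least $1/(2B)$. With probability at least $1/(4B)$, its preimage under a random affine map $\mathbb F_p^{n_0}\to V$ has density at least $1/(4B)$. A union bound over affine injections $\mathbb F_p^d\to\mathbb F_p^{n_0}$ gives $t_L(f)\ge2^{-|L|}p^{-n_0(d+1)}/(4B)$. ∎

For a finite sequence $u=(u_j)$ of nonnegative reals, let $\pi_l(u)=\sum_ju_j^l$. For a polynomial $P$, write $P[u]=P(\pi_1(u),\pi_2(u),\dots)$. The next lemma is close to results in [ABDR, DS] and uses the penalty idea of [HN].

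**Lemma 5.** *Given $D$, one can compute $\ell,w\ge1$ and $P\in\mathbb Q[\pi_1,\dots,\pi_\ell]$, homogeneous of weight $w$ when $\pi_l$ has weight $l$, such that $D$ has a zero if and only if $P[u]<0$ for some $u$.*

*Proof.* Name the variables of $D$ as $x_2,\dots,x_d$. Put
$$\mathcal N=\{\tfrac12,1,2,\dots,d\},\qquad W(t)=t\prod_{v\in\mathcal N}(t-v)^2,\qquad \ell=\deg W.$$
For $2\le v\le d$, Hermite interpolation gives $H_v\in\mathbb Q[t]$ of degree less than $\ell$ such that $H_v(0)=0$, and $H_v(v')=1_{v=v'}$ and $H_v'(v')=0$ for all $v'\in\mathcal N$. Comparing orders of vanishing and growth at infinity gives
$$|H_v(t)-1_{|t-v|<1/4}|\le CW(t)\qquad(t\ge0).$$
Thus the vector $x$ with $x_v=\sum_jH_v(u_j)$ lies within $C\mathcal E$ of a nonnegative integer vector, where $\mathcal E=\sum_jW(u_j)\ge0$. Both $x_v$ and $\mathcal E$ are linear in the power sums. Define
$$P_0=D(x)^2-1+M\mathcal E(1+|x|^2)^{\deg D}.$$

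Suppose $D$ has no zero. For a computably large $M\ge1$, we have $P_0[u]\ge0$ for all $u$. This is immediate if $\mathcal E\ge1$, and otherwise follows from the mean value theorem applied to $D^2$.

Suppose $D(n)=0$. Let $u$ contain $n_v$ copies of each $v\ge2$, one copy of $1$, and $4\sum_v n_vv(v-1)$ copies of $\frac12$. Then $P_0[u]=-1$ and $\pi_1(u)=\pi_2(u)>0$.

Finally, substitute $\pi_l(\pi_1/\pi_2)^l$ for each $\pi_l$ in $P_0$, and multiply by a positive power of $\pi_2$ that clears denominators. The result $P$ is homogeneous of positive weight. The substitution rescales each nonzero sequence and fixes the sequence just constructed, so $P$ has the required property. ∎

**Lemma 6.** *For every prime $p$ there are $r\ge1$, $m=2r+2$, signs $\varepsilon_1,\dots,\varepsilon_m\in\{\pm1\}$, half of them positive, and vectors $a_i,b_i\in\mathbb F_p^r$ with the following properties. For $x\in V$ and $h,y\in V^r$, put $z_i=x+a_i\cdot h+b_i\cdot y$.*

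**(a)** *The tuple $(z_i)$ runs bijectively over the solutions of $\sum_i\varepsilon_iz_i=0$.*

**(b)** *If $Q$ is a quadratic form and $T(h,y)=Q(h+y)-Q(h)-Q(y)$, then*
$$\sum_i\varepsilon_iQ(z_i)=\sum_{s=1}^rT(h_s,y_s).$$

**(c)** *The $b_i$ are distinct. There are a finite $\mathbb F_p$-space $V_*$ and a function $\Gamma:V_*\to\mathbb C$, real if $p=2$, with*
$$\mathbb E_{x,y}\prod_i\Gamma^{[\varepsilon_i]}(x+b_i\cdot y)=-1.$$

*Proof.* Use the form $\langle u,v\rangle=\sum_i\varepsilon_iu_iv_i$ on $\mathbb F_p^m$. Suppose we have a code $\mathcal C=\mathcal C^\perp$ containing $\mathbf1$, with no two coordinates identically equal, and a function $\Gamma$ such that
$$\sum_{z\in\mathcal C\otimes V_*}\prod_i\Gamma^{[\varepsilon_i]}(z_i)<0.\tag{1}$$
Choose a basis $\mathbf1,b^1,\dots,b^r$ of $\mathcal C$, and vectors $\tilde a^s\perp\mathbf1$ with $\langle\tilde a^s,b^t\rangle=1_{s=t}$. The Gram matrix of the $\tilde a^s$ is symmetric, and has zero diagonal if $p=2$. It therefore equals $F+F^{\mathsf T}$ for some matrix $F$.

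Put $a^s=\tilde a^s-\sum_tF_{st}b^t$. Then $\langle a^s,a^t\rangle=0$, and $\mathbf1$, the $a^s$ and the $b^s$ form a basis of $\mathbf1^\perp$. With $a_i=(a_i^s)_s$ and $b_i=(b_i^s)_s$, this gives (a). Expanding gives (b), and rescaling $\Gamma$ gives (c). It remains to find $\mathcal C$ and $\Gamma$.

*Odd $p$.* Let $m=2(p+2)$, with the first half of the signs positive. Put
$$\mathcal C=\{(v,\ s(v)\mathbf1-v):v\in\mathbb F_p^{p+2}\},\qquad s(v)=\sum_iv_i.$$
Since $\sum_i(s(v)-v_i)^2=\sum_iv_i^2$, the code is self-dual. It contains $\mathbf1$ and has distinct coordinates. Define $\Gamma$ on $\mathbb F_p$ by $\Gamma(\pm1)=\pm1$ and $\Gamma=0$ elsewhere.

Only vectors $v\in\{\pm1\}^{p+2}$ contribute to (1). The two constant vectors contribute $1$ each. A nonconstant vector contributes only if $\{s(v)-1,s(v)+1\}=\{\pm1\}$, that is, if $s(v)=0$. It then contributes $(-1)^{p+2}=-1$. The $p+2$ vectors with exactly one entry $-1$ have $s(v)=0$, so (1) holds.

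*The case $p=2$.* Let $\mathcal C$ be the extended Golay code of length $24$. We use the following standard facts [MS, Chapters 2 and 20]. The code is self-dual, with weights $0,8,12,16,24$. Its $759$ words of weight $8$, the octads, span it. Any five coordinates lie in an octad, and every octad meets some octad in exactly two coordinates.

Every nonempty proper $I\subset[24]$ meets some octad in a number of points not divisible by $4$. Indeed, otherwise $I\in\mathcal C^\perp=\mathcal C$, and after complementing we may assume $|I|\in\{8,12\}$. Size $8$ is excluded by the last fact above. If $|I|=12$, an octad through five points of $I$ would lie inside $I$, producing a word of weight $4$.

Choose $\zeta$ with $\zeta^{24}=-1$, and put $\tau=t\exp(\pi i/4)$ for a small $t>0$. On $\mathbb F_2^n$ let $\Gamma(x)=2\operatorname{Re}(\zeta\tau^{|x|})$, where $|x|$ is the Hamming weight. The sum (1) equals $\sum_{I\subseteq[24]}\zeta^{24-2|I|}w_I^n$, where
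$$w_I=\sum_{v\in\mathcal C}\tau^{|v\setminus I|}\overline\tau^{\,|v\cap I|}=1+t^8\sum_{v\text{ octad}}i^{-|v\cap I|}+O(t^{12}).$$
For $I=\emptyset$ and $I=[24]$ this is the same real number, $1+759t^8+O(t^{12})$. For all other $I$, we have $|w_I|\le1+758t^8+O(t^{12})$. Fix $t$ small and let $n\to\infty$. The sum is $(-2+o(1))w_\emptyset^n<0$. ∎

## 3. Construction of the system

### Kernels

For $G:V\to\mathbb C$ and $h,y\in V^r$, define
$$\Sigma^G(h,y)=\mathbb E_x\prod_{i=1}^mG^{[\varepsilon_i]}(x+a_i\cdot h+b_i\cdot y),$$
$$A^G(h,y)=\prod_{s=1}^r\mathbb E_x\,G(x)\overline{G(x+h_s)}\,\overline{G(x+y_s)}\,G(x+h_s+y_s).$$
Let $\sigma_h^G(\xi)$ and $\phi_h^G(\xi)$ be their Fourier transforms in $y$. Writing $\Delta_hG(x)=G(x+h)\overline{G(x)}$, we have
$$\phi^G_h(\xi)=\prod_s|\widehat{\Delta_{h_s}G}(\xi_s)|^2\ge0,\qquad\sum_\xi\phi^G_h(\xi)\le\|G\|_\infty^{4r},\qquad\sum_\xi|\sigma^G_h(\xi)|^2\le\|G\|_\infty^{2m}.\tag{2}$$
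We omit the superscript when $G$ is the nonnegative function $f$ being tested.

Consider an average of a product of kernels $\Sigma$ and $A$, in which the argument $(h,y)$ of each kernel is a surjective linear function of the averaging variables. Write out each kernel with its own variables $x$. The result is an average of a product of values of $f$ at linear forms. These forms are distinct by Lemma 6(a), and shifting all the variables $x$ shifts them all equally. So the average equals $t_{L'}(f)$ for an explicit translation-invariant system $L'$. We call such an average a *density*.

For a polynomial $\mathfrak m$ in $\phi,\sigma,\overline\sigma$, let $\mathfrak m_h(\xi)$ be its value at $(h,\xi)$. Define functions of a uniformly random $h\in V^r$ by
$$X=\phi_h(0),\qquad Y=\sigma_h(0),\qquad Z_{\mathfrak m}=\sum_\xi\mathfrak m_h(\xi).$$
If $\mathfrak m$ is a monomial of degree at least $2$, then $Z_{\mathfrak m}$ is a convolution in $y$ of copies of $A(h,y)$, $\Sigma(h,y)$ and $\Sigma(h,-y)$, evaluated at $0$. Hence these functions are nonnegative, and **the expectation of any product of them is a density**.

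### The system

Take $P,\ell,w$ from Lemma 5, and set
$$b=3(5mw+1),\qquad k=rb+1,$$
$$\theta=\phi^k|\sigma|^2,\qquad\lambda=\theta\phi^{2k},\qquad\Theta=\theta\,|\sigma+\phi^k|^2(1+\lambda+\dots+\lambda^{\ell-1}).$$
The polynomial $\Theta$ takes nonnegative values and has positive integer coefficients. Let $\mathcal M$ be its set of monomials. Each is divisible by $\theta$, and $\lambda,\dots,\lambda^\ell\in\mathcal M$.

Put $\kappa=1$ if $p=2$ and $\kappa=2$ otherwise. Define
$$\pi_l=\frac1\kappa\sum_{\xi\ne0}\lambda_h(\xi)^l=\frac{Z_{\lambda^l}-(X^{3k}Y^2)^l}{\kappa}.$$
Since $\lambda_h(-\xi)=\lambda_h(\xi)\ge0$, these are the power sums of a nonnegative sequence. Also define
$$S=1+X+Y+M_0(X^2+Y^2)+Z_\Theta,$$
where the positive integer $M_0$ will be chosen in Section 4.

Regard $P(\pi_1,\dots,\pi_\ell)$ and $S$ as polynomials in the variables $X$, $Y$ and $Z_{\mathfrak m}$, $\mathfrak m\in\mathcal M$. Let $d\ge1$ bound the degree of the first. Let $S_*$ be the value of $S$ when all variables equal $1$. Every monomial of degree at most $d$ appears in $S^d$ with positive coefficient. After scaling $P$ to clear denominators, we can therefore choose a positive integer $M_1$ such that all nonconstant coefficients of
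$$R=P(\pi_1,\dots,\pi_\ell)+M_1(S^d-S_*^d)$$
are nonnegative integers. Since $R$ vanishes when all variables equal $1$,
$$\mathbb E_hR=\sum_iN_i\big(t_{L_i}(f)-1\big)\tag{3}$$
for explicit integers $N_i\ge0$ and translation-invariant systems $L_i$.

We need one more density. Put
$$K(h,y)=\sum_\xi\phi_h(\xi)^{k-1}|\sigma_h(\xi)|^2e(\xi\cdot y),\qquad\Pi=\mathbb E_{h,h',y}\,A(h-h',y)K(h,y)K(h',y).$$
As $K$ is a convolution of kernels, $\Pi$ is a density. Let $L$ be the union of systems on disjoint sets of variables for which
$$t_L(f)=\prod_it_{L_i}(f)^{N_i}\cdot\Pi^{M_2}\cdot\big(\mathbb EX^2\cdot\mathbb EY^2\big)^{M_3}.\tag{4}$$
The positive integers $M_2$ and $M_3$ are also chosen in Section 4. All these choices are computable without knowing whether $D$ has a zero.

## 4. Proof of Theorem 1(1)

Let $f$ be admissible. By (2), all the quantities defined above are bounded by $C$. Put
$$\Omega=\mathbb EX^2+\mathbb EY^2-2,\qquad\nu=\mathbb E_h\sum_{\xi\ne0}\theta_h(\xi).$$

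**Step 1: the zero frequency.** We have $\mathbb EX=(\sum_\xi|\hat f(\xi)|^4)^r\ge1$. By Lemma 6(a), $\mathbb EY=\sum_\xi|\hat f(\xi)|^m\ge1$. Thus all four terms in
$$\Omega=\mathbb E(X-1)^2+\mathbb E(Y-1)^2+2\mathbb E(X-1)+2\mathbb E(Y-1)$$
are nonnegative. For any fixed polynomial $F$, Taylor expansion at $(1,1)$ gives
$$|\mathbb EF(X,Y)-F(1,1)|\le C\Omega.\tag{5}$$

Since $Z_\Theta\ge\Theta_h(0)$, which is a polynomial in $X$ and $Y$, we get $\mathbb ES\ge S_*+(M_0-C)\Omega$ with $C$ independent of $M_0$. Choose $M_0\ge C$. Jensen's inequality then gives $\mathbb ES^d\ge S_*^d$. By Lemma 5,
$$\mathbb ER\ge0\quad\text{if }D\text{ has no zero}.\tag{6}$$

**Step 2: the loss from the logarithms.** Every $\mathfrak m\in\mathcal M$ is divisible by $\theta$, so $\mathbb E|Z_{\mathfrak m}-\mathfrak m_h(0)|\le C\nu$. With (5), this gives $|t_{L_i}(f)-1|\le C(\Omega+\nu)$.

By Lemma 4, $t_{L_i}(f)\in[1/C,C]$. On such an interval, $\log t\ge t-1-C(t-1)^2$. Using (3) and the boundedness of $\Omega$, we obtain
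$$\sum_iN_i\log t_{L_i}(f)\ge\mathbb ER-C\Omega-C\nu^2.\tag{7}$$

**Step 3: $\Pi$ controls $\nu^2$.** By symmetry, $A(h,y)=\sum_\eta\phi_y(\eta)e(\eta\cdot h)$. Put $K_\eta(y)=\mathbb E_hK(h,y)e(\eta\cdot h)$. Then
$$\mathbb EZ_\theta=\mathbb E_{h,y}AK=\mathbb E_y\sum_\eta\phi_y(\eta)K_\eta(y),\qquad\Pi=\mathbb E_y\sum_\eta\phi_y(\eta)|K_\eta(y)|^2.$$
Let $v=\mathbb E_yX(y)K_0(y)$ be the $\eta=0$ term of the first sum. Let $\Pi'\ge0$ be the total of the $\eta\ne0$ terms of the second.

The functions $X$ and $K_0$ have nonnegative Fourier coefficients, namely $\mathbb E_h\phi_h(\xi)$ and $\mathbb E_h\phi_h(\xi)^{k-1}|\sigma_h(\xi)|^2$. Such functions are closed under products, and any two satisfy $\mathbb E[FG]\ge\mathbb EF\,\mathbb EG$. Also $\mathbb EK_0=\mathbb E[X^{k-1}Y^2]\ge1-C\Omega$ by (5). Therefore
$$v\ge1-C\Omega,\qquad\Pi-\Pi'=\mathbb E[XK_0^2]\ge v\,\mathbb EK_0\ge v-C\Omega.$$
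It follows that
$$|v-1|+\Pi'\le\Pi-1+C\Omega.$$
On the other hand, Cauchy–Schwarz, (2) and (5) give
$$\nu=\mathbb EZ_\theta-\mathbb E[X^kY^2]\le|v-1|+C\Omega+C\sqrt{\Pi'}.$$
Squaring and using boundedness, we get $\Pi-1\ge\nu^2/C-C\Omega$. Lemma 4 gives $\Pi\in[1/C,C]$, and $\log\Pi\ge(\Pi-1)/\Pi$. Hence
$$\log\Pi\ge\nu^2/C-C\Omega.\tag{8}$$

**Step 4: conclusion.** Both $\mathbb EX^2$ and $\mathbb EY^2$ lie in $[1,C]$, so $\log(\mathbb EX^2\,\mathbb EY^2)\ge\Omega/C$. Choose $M_2$ so that $M_2$ times (8) absorbs the $\nu^2$ term in (7). Then choose $M_3\ge B^2$ large enough to absorb all the $\Omega$ terms. By (4), $\log t_L(f)\ge\mathbb ER$.

Suppose $D$ has no zero. By (6), $t_L(f)\ge1$ for every admissible $f$. Taking $f=1_U/\alpha$ proves the first assertion.

Now consider a $c$-colouring with $c\le B/2$. If every class has density at least $1/B$, convexity gives $\sum_it_L(1_{U_i})\ge c^{1-|L|}$. Otherwise the largest class has density at least $\frac1c(1+\frac1{2c-2})$. Since $|L|\ge B^2$, Bernoulli's inequality shows that this class alone contributes at least $c^{1-|L|}$. ∎

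## 5. Proof of Theorem 1(2)

Fix positive numbers $u_1,\dots,u_J$ with $P[u]<0$. We construct a real function $g$ with $|g|\le1$ and $t_L(1\pm g)<1$. Let $N$ be a large power of $p$, and put $\delta=N^{-r}$ and $\rho=N^{-1/b}$. The choices of $b$ and $k$ give
$$N^{-1/3}=\rho^{5mw+1},\qquad\rho^{2k-2}=\delta^2.\tag{9}$$
Implied constants may depend on $L$ and $u$, but not on $N$ or on the dimension $n$ introduced below.

**Step 1: arranging the cancellation.** Let $V_0$ have size $N$, and pull $\Gamma$ back along a linear surjection $V_0\to V_*$. There is $\beta:V_0\to\{\pm1\}$ for which all of the following have modulus at most $N^{-1/3}$:

- $\widehat{\Delta_h\beta}(\eta)$, for $(h,\eta)\ne(0,0)$;
- $\mathbb E[\beta\Gamma]$;
- $\mathbb E_{x,y}\prod_{i\in I}\beta(x+b_i\cdot y)\prod_{i\notin I}\Gamma^{[\varepsilon_i]}(x+b_i\cdot y)$, for $\emptyset\ne I\subseteq[m]$.

To see this, choose the signs independently at random. Each quantity has expectation $O(1/N)$; for the third, this uses that the $b_i$ are distinct. Changing one sign changes each quantity by $O(1/N)$. The bounded differences inequality and a union bound over $O(N^2)$ quantities give the claim.

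Put $\rho_j=\rho u_j^{1/(5m)}$ and $G_j=\alpha_j\beta+\rho_j\Gamma$, where $\alpha_j>0$ solves
$$(\alpha_j^2+\rho_j^2\,\mathbb E|\Gamma|^2)^{2rk}=\rho_j^m.$$
Since $m<4rk$, a solution exists for large $N$, and it tends to $0$. So we may assume $\|G_j\|_\infty\le1/(2J)$.

For $G\in\{G_j,\overline{G_j}\}$, the first property of $\beta$ and (2) give
$$\phi_h^G(\eta)=O(\rho^2)\qquad\text{for }(h,\eta)\ne(0,0).\tag{10}$$
Since $\phi_0^G(0)=(\mathbb E|G|^2)^{2r}$, the other two properties and Lemma 6(c) give
$$\phi_0^G(0)^k=\rho_j^m+O(N^{-1/3}),\qquad\sigma_0^G(0)=-\rho_j^m+O(N^{-1/3}).$$
Consequently
$$\lambda_0^G(0)=\rho^{5m}u_j+O(N^{-1/3}),\qquad\Theta_0^G(0)=O(N^{-1/3}).\tag{11}$$

**Step 2: quadratic phases.** Let $V_1=(\mathbb F_p^n\times\mathbb F_p^n)^J$ and $V=V_0\oplus V_1$, with elements written $x=(x^0,x^1)$. Let $Q_j$ be the form $(v,v')\mapsto v\cdot v'$ on the $j$th block of $V_1$. For $\omega\in\mathbb F_p^J$, put $Q_\omega=\sum_j\omega_jQ_j$, with associated bilinear form $T_\omega$.

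Let $\mathcal W=\{\pm e_1,\dots,\pm e_J\}\subset\mathbb F_p^J$, a set of size $\kappa J$. Put $G_{e_j}=G_j$ and $G_{-e_j}=\overline{G_j}$. This is consistent for $p=2$, because $G_j$ is then real. Define
$$g(x)=\sum_{\omega\in\mathcal W}G_\omega(x^0)e(Q_\omega(x^1)),\qquad f=1+g.$$
Then $g$ is real and $|g|\le1$. We claim that, as $n\to\infty$ with $N$ fixed,
$$\Sigma(h,y)=1+\sum_{\omega\in\mathcal W}\Sigma^{G_\omega}(h^0,y^0)\,e\Big(\sum_sT_\omega(h_s^1,y_s^1)\Big)+o(1)\quad\text{in }L^2.\tag{12}$$

Expand the product defining $\Sigma$. A term chooses $\omega^{(i)}\in\mathcal W\cup\{0\}$ at each point $z_i$. Fix a block $j$ and put $c_i=\omega_j^{(i)}$. The term contains the factor $\mathbb E_xe(\sum_ic_iQ_j(z_i))$, averaged over that block.

- If $\sum_ic_i\ne0$, this factor has modulus $p^{-n}$.
- If $\sum_ic_i=0$, it vanishes unless $\sum_ic_iz_i=0$ in that block. If $(c_i)$ is not a multiple of $(\varepsilon_i)$, Lemma 6(a) shows that this happens for only a $p^{-2n}$ fraction of the pairs $(h,y)$.

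So only terms with $\omega^{(i)}=\varepsilon_i\omega$ for a single $\omega\in\mathcal W\cup\{0\}$ survive. Lemma 6(b) evaluates them, proving (12). The same argument gives the corresponding expansion of each of the $r$ factors of $A$. Indeed, the points $x,x+h_s,x+y_s,x+h_s+y_s$ satisfy (a) and (b) with signs $+,-,-,+$.

For all but an $o(1)$ fraction of $h$, these expansions hold with error $o(1)$ in $L^2(y)$, and each $h_s^1$ is nonzero in every block. Call such $h$ *good*. For good $h$ and each $s$, the linear forms $T_\omega(h_s^1,\cdot)$, $\omega\in\mathcal W\cup\{0\}$, are distinct. We can therefore read off Fourier coefficients:

- $X=1+o(1)$ and $Y=1+o(1)$.
- At the frequency with components $\eta\in V_0^r$ and $(T_\omega(h_s^1,\cdot))_s$, where $\omega\in\mathcal W$, we have $\sigma_h=\sigma_{h^0}^{G_\omega}(\eta)+o(1)$ and $\phi_h=\phi_{h^0}^{G_\omega}(\eta)+o(1)$.
- The sum of $|\sigma_h|^2$ over all other nonzero frequencies is $o(1)$.

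Hence, for good $h$ and every fixed polynomial $\mathfrak m$ divisible by $\phi^{k-1}|\sigma|^2$,
$$\sum_{\xi\ne0}\mathfrak m_h(\xi)=\sum_{\omega\in\mathcal W}\sum_\eta\mathfrak m_{h^0}^{G_\omega}(\eta)+o(1).\tag{13}$$
We use only finitely many such $\mathfrak m$. Fix $n$ so large that all these errors, and the fraction of $h$ that are not good, are at most $\delta^2$. By (2), (9) and (10), equation (13) becomes
$$\sum_{\xi\ne0}\mathfrak m_h(\xi)=1_{h^0=0}\sum_{\omega\in\mathcal W}\mathfrak m_0^{G_\omega}(0)+O(\delta^2).\tag{14}$$

**Step 3: the main term.** If $h$ is good and $h^0\ne0$, all the variables of $R$ are $1+O(\delta^2)$, so $R=O(\delta^2)$. If $h$ is good and $h^0=0$, then (11) and (14) give
$$\pi_l=\rho^{5ml}\sum_ju_j^l+O(N^{-1/3}),\qquad S=S_*+O(N^{-1/3}).$$
The event $h^0=0$ has probability $\delta$. By the homogeneity of $P$ and (9),
$$\mathbb ER=\delta\rho^{5mw}\big(P[u]+O(\rho)\big)+O(\delta^2).\tag{15}$$

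**Step 4: the remaining factors.** We have $\mathbb E|X-1|+\mathbb E|Y-1|=O(\delta^2)$, so $\Omega=O(\delta^2)$.

Write $K=1+K'$. By (14), $\mathbb E_h\max_y|K'(h,y)|=O(\delta)$. Also $\mathbb EK'=\mathbb E[X^{k-1}Y^2]-1=O(\delta^2)$. In the definition of $\Pi$, the variables $h$ and $h'$ are independent, and $\mathbb E_{h'}A(h-h',y)=X(y)$. Therefore
$$\Pi=\mathbb EX+2\mathbb E_{h,y}[X(y)K'(h,y)]+O(\delta^2)=1+O(\delta^2).$$

Apply $t\le\exp(t-1)$ to every factor of (4). By (3), (15) and $\delta\le\rho^{5mw+1}$,
$$t_L(1+g)\le\exp\big(\delta\rho^{5mw}(P[u]+O(\rho))\big)<1$$
for large $N$. Replacing each $G_j$ by $-G_j$ changes neither $\Sigma^{G_j}$ nor $A^{G_j}$. So the same argument gives $t_L(1-g)<1$.

**Step 5: the colouring.** We round as in [FPZ]. The functions
$$f_1=\frac{1+g}c,\qquad f_2=\frac{1-g}c,\qquad f_3=\dots=f_c=\frac1c$$
are nonnegative, sum to $1$, and satisfy $\sum_it_L(f_i)<c^{1-|L|}$. Pull them back to $\mathbb F_q^{n'}$, and independently give each point $x$ colour $i$ with probability $f_i(x)$. As $n'\to\infty$, almost all solutions have distinct entries, so the expected monochromatic density tends to $\sum_it_L(f_i)$. Thus $m_{q,c}(L)<c^{1-|L|}$. ∎

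## 6. Cyclic groups: proof of Theorem 3

Here a torus replaces $V_0$. The coefficient $\phi_h$ then varies continuously with $h$, so we cancel $\sigma$ against a second kernel instead of against $\phi^k$.

**The system.** Work over $\mathbb Q$, with $B=2c$, $m=6$, $r=2$ and signs $+,+,+,-,-,-$. Let $\mathcal C$ and $\mathcal C'$ be the graphs of the orthogonal maps of $\mathbb Q^3$ given by
$$Ov=\tfrac23(v_1+v_2+v_3)\mathbf1-v,\qquad O'v=v-\tfrac17(v_1+2v_2-3v_3)(1,2,-3).$$
Both codes are self-dual, contain $\mathbf1$ and have distinct coordinates. The linear algebra in Lemma 6 gives forms satisfying (a) and (b) for each, and hence kernels $\Sigma$ and $\Sigma'$. By scaling $a^s$ and $b^s$ inversely, we make the $a^s$ integral.

Follow Section 3 with $\kappa=2$ and
$$b=2(24w+1),\qquad k=4b+1,\qquad\lambda=\theta|\sigma|^2,\qquad\Theta=\theta|\sigma+\sigma'|^2\sum_{l=0}^{\ell-1}\lambda^l.$$
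Now $\lambda_h(0)=X^kY^4$. Include $Y'=\sigma'_h(0)$ alongside $Y$ in $S$, $\Omega$ and (4).

Section 4 applies to $V=\mathbb Z/p$ for all large $p$, with constants independent of $p$, once Lemma 4 is replaced. For this, view the solutions of a translation-invariant system as the affine images of a finite set $F\subset\mathbb Z^d$. By [FK1], for large $n_0$ every subset of $[n_0]^d$ of density at least $1/(4B)$ contains a homothetic copy of $F$. The search and averaging in Lemma 4 then work as before. So $L$ is $c$-common in cyclic groups if $D$ has no zero.

Suppose now that $P[u]<0$. Replace $y$ by $My$ in all kernels, where $M$ is a common denominator of the $b_i$ for both codes. On $\mathbb Z/p$ this only permutes frequencies. The kernels now also make sense on the torus $\mathbb T^2$.

**The function $\Gamma$.** Identify the dual of $\mathbb T^2$ with the Eisenstein integers $\Lambda$. Put $\widehat\Gamma(v)=v^3$ at the sixth roots of unity, and $\widehat\Gamma=0$ elsewhere. By self-duality,
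$$\sigma_0^\Gamma(0)=\sum_v\prod_{i=1}^3\widehat\Gamma(v_i)\widehat\Gamma((Ov)_i),$$
summed over triples $v$ such that both $v$ and $Ov$ consist of sixth roots of unity.

This condition forces $v_1+v_2+v_3\in3\Lambda$. So either $v$ is constant, giving six terms equal to $1$, or $v$ has sum zero, giving twelve terms equal to $-1$. For $O'$, the condition forces $v_1+2v_2-3v_3\in7\Lambda$. This number has modulus at most $6$, so it vanishes and $v$ is constant. After rescaling $\Gamma$, we have $\sigma_0^\Gamma(0)=-1$ and ${\sigma'}_0^\Gamma(0)=1$.

**The functions $G_j$.** Give independent random signs to the cells of the $N\times N$ grid on $\mathbb T^2$. Let $\beta$ be the Fejér mean of order $N^{10}$ of this step function. Then $|\beta|\le1$, and $\beta$ is within $O(N^{-2})$ of the step function in $L^1$. Put
$$\rho=N^{-1/b},\qquad\rho_j=\rho u_j^{1/24},\qquad\alpha=\frac1{4J},\qquad G_j=\alpha\beta+\rho_j\Gamma.$$
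Let $\mu_h(x)$ be the indicator that $x$ and $x+h$ lie in the same cell. For some choice of signs, uniformly in $h$ and $\eta$,
$$\widehat{\Delta_h\beta}(\eta)=\widehat{\mu_h}(\eta)+O(N^{-1/2}),\qquad\sigma_h^{G_j}(\eta)=\rho_j^6\sigma_h^\Gamma(\eta)+O(N^{-1/2}),$$
and likewise for $\sigma'$. Indeed, the main terms are the expectations up to $O(N^{-2})$, and each of the $N^2$ signs has influence $O(N^{-2})$. A deviation of $N^{-1/2}$ therefore has probability exponentially small in $N$. Only polynomially many $\eta$ occur, and a net of polynomial size suffices for $h$, so a union bound applies.

Let $H=\{h\in\mathbb T^4:\|h\|_\infty\le1/N\}$, of measure $\delta=(2/N)^4$. Note that $N^{-1/2}=\rho^{24w+1}$ and $\rho^{2k-2}=O(\delta^2)$. Consider $\sum_\eta\mathfrak m_h^{G_j}(\eta)$, with $\mathfrak m$ divisible by $\phi^{k-1}|\sigma|^2$.

If $h\notin H$, then some $\mu_{h_s}$ vanishes. So $\phi=O(\rho^2)$ at every frequency, and the sum is $O(\delta^2)$.

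If $h\in H$, then $\sigma=\rho_j^6\sigma_0^\Gamma(\eta)+O(N^{-1/2})$. At the finitely many $\eta\ne0$ with $\sigma_0^\Gamma(\eta)\ne0$, we have $\phi=O(\rho^2)$, because $\mu_{h_s}$ is $1/N$-periodic in each coordinate. The other nonzero frequencies contribute $O(N^{-1/2})$ in total, since $\sum_\eta\phi\le1$. At $\eta=0$,
$$\sigma=-\rho_j^6+O(N^{-1/2}),\qquad\sigma'=\rho_j^6+O(N^{-1/2}),\qquad\phi=\chi(h)+O(\rho).$$
Here $\chi(h)=\alpha^8\prod(1-N|t|)^2$, with the product over the four real coordinates $t$ of $h$.

**Transfer to $\mathbb Z/p$.** Let $\gamma_1,\gamma_2,q_1,\dots,q_J$ be distinct fixed powers of $\lfloor\log p\rfloor$. For large $p$ they satisfy no nontrivial relation modulo $p$ with bounded integer coefficients. Put $x^0=(\gamma_1x/p,\gamma_2x/p)$, which equidistributes in $\mathbb T^2$, and
$$g(x)=2\operatorname{Re}\sum_jG_j(x^0)e(q_jx^2).$$

Expand as in the proof of (12), also expanding the trigonometric polynomials $G_j$. A term with a nonzero coefficient of $x^2$ is $O(p^{-1/2})$. Any other term vanishes for all but an $O(1/p)$ fraction of $(h,y)$, unless $\omega^{(i)}=\varepsilon_i\omega$ for a single $\omega$. So (12) holds for $\Sigma$, $\Sigma'$ and the factors of $A$, with $T_\omega(h,y)=2(\sum_j\omega_jq_j)hy$. The finitely many resulting frequencies are distinct for almost all $h$. Hence (13) holds as $p\to\infty$.

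For good $h$, it follows that $R=O(\delta^2)$ when $h^0\notin H$, while
$$R=\rho^{24w}\big(\chi(h^0)^{kw}P[u]+O(\rho)\big)\qquad\text{when }h^0\in H.$$
The mean of $\chi^{kw}$ on $H$ is a positive constant independent of $N$. Step 4 of Section 5 again gives $\Omega=O(\delta^2)$ and $\Pi=1+O(\delta^2)$.

Fixing $N$ large, we find that $t_L(1\pm g)$ is bounded by a constant less than $1$ for all large $p$. Random rounding changes the expected monochromatic density by $O(1/p)$. So $L$ is not $c$-common in cyclic groups, and Theorem 3 follows from [M]. ∎

## 7. A small binary counterexample, and open questions

**Proposition 7.** *The translation-invariant binary system with solutions $(x+\omega\cdot h)_{\omega\in\mathbb F_2^3\setminus\{0\}}$, where $x\in V$ and $h\in V^3$, is not Sidorenko.*

*Proof.* On $\mathbb F_2^n\times\mathbb F_2^n$ let $f(v,v')=1-(-1)^{v\cdot v'}$. Its mean is $1-\mu$, where $\mu=2^{-n}$. Put $\psi_\omega=(1,\omega)\in\mathbb F_2^4$ and $M_I=\sum_{\omega\in I}\psi_\omega\psi_\omega^{\mathsf T}$. Expanding gives
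$$t_L(f)=\sum_{I\subseteq\mathbb F_2^3\setminus\{0\}}(-1)^{|I|}\mu^{\operatorname{rank}M_I}.$$
Polynomials of degree at most two on $\mathbb F_2^3$ form a seven-dimensional space. So the eight matrices $\psi_\omega\psi_\omega^{\mathsf T}$ satisfy exactly one relation, namely that their sum is zero. Thus rank zero occurs only for $I=\emptyset$.

If $M_I$ has rank one, then $M_I=zz^{\mathsf T}$. The diagonal of $M_I$ equals its first row, so $z$ is some $\psi_\omega$. Hence $I$ is a singleton or the set of all seven points. For large $n$,
$$t_L(f)=1-8\mu+O(\mu^2)<(1-\mu)^7.\qquad∎$$

Our proof of Theorem 1(1) uses the bound $f\le B$. It therefore leaves open whether the Sidorenko property, which also involves arbitrarily sparse sets, is decidable. It also leaves open whether commonness is decidable when the number of equations is fixed.
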